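\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Linear independence of $p$-adic odd zeta values,\\ uniformly in $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there is an absolute constant $c>0$ such that, for every prime $p$ and every odd $s$ with $3\le s\le p^2$, the numbers $1,\zeta_p(3),\zeta_p(5),\dots,\zeta_p(s)$ span a $\Q$-vector space of dimension at least $cs/p$. For large $p$, at least $0.18p$ of these numbers are linearly independent when $s=p^2$. The known lower bounds that grow with $s$ are asymptotic for fixed $p$; uniformly in $p$, a theorem of Lai, Lupu and Sprang provides one irrational value. We use two arguments. The first rests on a linear independence criterion involving many auxiliary primes. The second eliminates the irrational parts of linear forms by means of differential operators.
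\end{abstract}

\section{Introduction}

The numbers $1,\zeta(3),\zeta(5),\dots$ are conjectured to be linearly independent over $\Q$. Ap\'ery \cite{Ap79} proved that $\zeta(3)$ is irrational, and Fauzan \cite{Fau26} recently did the same for $\zeta(5)$. By work of Rivoal and Ball--Rivoal \cite{Riv00,BR01}, the dimension of the span of $1,\zeta(3),\dots,\zeta(s)$ grows at least like $\log s$. Fischler \cite{Fis21} raised this to the order $\sqrt{s/\log s}$; see \cite{FLSZ26} for the number of irrational values.

This paper concerns the $p$-adic zeta values $\zeta_p(i):=L_p(i,\omega^{1-i})\in\Q_p$ for $i\ge2$. Here $L_p$ denotes the Kubota--Leopoldt $L$-function and $\omega$ the Teichm\"uller character. These values vanish for even $i$. For an integer $s\ge3$ we put
\[
\delta_p(s):=\dim_{\Q}\Big(\Q+\sum_{3\le i\le s,\ i\text{ odd}}\zeta_p(i)\,\Q\Big).
\]
Irrationality proofs for single values are available for very small primes. Calegari \cite{Cal05} treated $\zeta_2(3)$ and $\zeta_3(3)$, and Beukers \cite{Beu08} gave a second proof. For $\zeta_2(5)$ see \cite{CDT25,LSZ25}, and for Kilani's results on $\zeta_2(7)$ and $\zeta_3(5)$ see the account in \cite{Lai26}. Linear independence results for $p$-adic Hurwitz zeta values are given in \cite{KP26}. For an arbitrary fixed prime there are the following asymptotic theorems.

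\begin{theorem*}[Sprang, \cite{Spr20}]
Fix $p$ and $\varepsilon>0$. Then $\delta_p(s)\ge\frac{1-\varepsilon}{2+2\log2}\log s$ for all $s\ge s_0(p,\varepsilon)$.
\end{theorem*}

The constant in this bound was improved by Lai \cite{Lai24}. More is known if one only counts irrational values.

\begin{theorem*}[Lai--Sprang, \cite{LS23}]
Fix $p$ and $\varepsilon>0$. For all odd $s\ge s_0(p,\varepsilon)$, the list $\zeta_p(3),\zeta_p(5),\dots,\zeta_p(s)$ has at least $(c_p-\varepsilon)\sqrt{s/\log s}$ irrational entries. The explicit constant $c_p$ has order of magnitude $\sqrt{(\log p)/p}$.
\end{theorem*}

These statements do not say how far one has to go, in terms of $p$, to find a given number of irrational or linearly independent values. For the first irrational value this question was addressed by the following theorem.

\begin{theorem*}[Lai--Lupu--Sprang, \cite{LLS25}]
For every prime $p\ge5$ there is an odd integer $i$ with $3\le i\le p+p/\log p+5$ such that $\zeta_p(i)$ is irrational.
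\end{theorem*}

Thus $\delta_p(s)\ge2$ once $s$ is a little larger than $p$. We are not aware of any larger lower bound stated for $s$ of polynomial size in $p$. We prove that from this point on the dimension grows at least linearly, up to $s=p^2$.

\begin{theorem}\label{thmA}
For every $\varepsilon>0$ there are $\eta>0$ and $p_0$ such that
\[
\delta_p(s)\ge(1-\varepsilon)\,\frac sp\cdot\frac{\log p}{\log s}
\]
for all primes $p\ge p_0$ and all integers $3\le s\le\eta p^2$. Moreover, $\delta_p(p^2)\ge0.18p$ for all large $p$, and there is an absolute constant $c>0$ with $\delta_p(s)\ge cs/p$ for all primes $p$ and all $3\le s\le p^2$.
\end{theorem}

At the beginning of this range we gain a factor $2$.

\begin{theorem}\label{thmB}
For every prime $p>10^4$ and every integer $s\ge p$,
\[
\delta_p(s)\ge\frac{2s\log p}{p(\log s+7)+5s}-1 .
\]
In particular, let $m\ge1$ and $\varepsilon>0$. For all large $p$ there are $m$ odd integers $i$ with $3\le i\le(m+1+\varepsilon)p/2$ such that $1$ and the corresponding values $\zeta_p(i)$ are linearly independent over $\Q$.
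\end{theorem}

\begin{remark}
If one formally puts $s=p^2$ in the theorems of Sprang and Lai--Sprang, one gets the orders $\log p$ and $\sqrt p$, whereas Theorem \ref{thmA} gives the order $p$. On the other hand, we do not lower the threshold for the first irrational value. For $m=1$, Theorem \ref{thmB} only recovers the main term of the bound of Lai--Lupu--Sprang, and we do not know whether $\delta_p(s)\ge2$ for some $s=o(p)$.
\end{remark}

Theorem \ref{thmB} comes from explicit linear forms. As in \cite{LLS25}, they are attached to rational functions with zeros at the fractions of denominator $p$. The use of an auxiliary prime to prove non-vanishing, and the device of removing zeros to make this prime appear, are due to Lai and Sprang \cite{LS23}. Lemma \ref{lem:crit} uses many such primes at once and yields linear independence. For Theorem \ref{thmA} we use an interpolation determinant in the sense of Laurent \cite{Lau91}. As in Fischler's work \cite{Fis21}, we take many derivatives of one function, and we exploit denominators whose logarithm grows only like $\log s$. The required zero estimate (Lemma \ref{lem:elim}) is a difference analogue of Shidlovsky's lemma \cite{Shi89}.

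\bigskip

Section \ref{sec:prelim} contains the criterion and the properties of the generating function of the values $\zeta_p(i)$. The rational functions and linear forms are defined in sections \ref{sec:rat} and \ref{sec:forms}. Their denominators, $p$-adic norms and Archimedean sizes are estimated in sections \ref{sec:arith}, \ref{sec:padic} and \ref{sec:arch}. Section \ref{sec:elim} carries out the elimination, and section \ref{sec:proofs} proves the two theorems.

\section{Preliminaries}\label{sec:prelim}

Until the end of section \ref{sec:elim} we fix a prime $p\ge5$ and an integer $s\ge3$, and we put
\[
\tau:=\log s+7 .
\]
The integer $n$ tends to infinity. Error terms may depend on all fixed data, including $p$ and $s$. The letters $\ell$ and $q$ denote primes. We write $\partial=\mathrm d/\mathrm dt$, $D_i=\partial^i/i!$ and $d_k=\lcm(1,\dots,k)$.

\subsection{A linear independence criterion}

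The following lemma extends the irrationality criterion of \cite[Lemma 2.2]{LS23}. Minkowski's theorem enters as in the proof of Nesterenko's criterion by Fischler and Zudilin \cite{FZ10}.

\begin{lemma}\label{lem:crit}
Let $\xi_0=1$ and $\xi_1,\dots,\xi_{r-1}\in\Z_p$, and let $\alpha,\beta,\gamma>0$. Suppose that for every large $n$ we have a finite set $\mathcal P_n$ of primes and, for each $\ell\in\mathcal P_n$, a linear form $L_{n,\ell}=\sum_{k=0}^{r-1}l_kX_k$ with integer coefficients, such that:
\begin{enumerate}
\item[(i)] $\max_k|l_k|\le e^{\beta n+o(n)}$ and $|L_{n,\ell}(\xi_0,\dots,\xi_{r-1})|_p\le e^{-\alpha n+o(n)}$, uniformly in $\ell$;
\item[(ii)] $l_0\ne0$ and $v_\ell(l_k)\ge v_\ell(l_0)+\gamma$ for $1\le k<r$;
\item[(iii)] $\gamma\sum_{\ell\in\mathcal P_n}\log\ell\ge\alpha n$.
\end{enumerate}
Then $r\ge\alpha/\beta$.
\end{lemma}

\begin{proof}
Suppose that $r\beta<\alpha'<\alpha$, take $n$ large, and put $K=\lfloor\alpha'n/\log p\rfloor$. The vectors $\mathbf a\in\Z^r$ with $a_k\equiv a_0\xi_k\pmod{p^K}$ for all $k$ form a lattice of index $p^{K(r-1)}$. By Minkowski's theorem, it contains a vector $\mathbf a\ne0$ with $\max_k|a_k|\le p^{K(1-1/r)}<p^K$. We have $a_0\neq 0$, since otherwise $p^K$ would divide every $a_k$.

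Let $\ell\in\mathcal P_n$. By (i),
\[
L_{n,\ell}(\mathbf a)\equiv a_0L_{n,\ell}(\xi_0,\dots,\xi_{r-1})\equiv0\pmod{p^K},
\]
and
\[
|L_{n,\ell}(\mathbf a)|\le re^{\beta n+o(n)}p^{K-K/r}<p^K .
\]
Hence $L_{n,\ell}(\mathbf a)=0$, and (ii) gives $v_\ell(a_0)\ge\gamma$. This holds for every $\ell\in\mathcal P_n$, so $|a_0|\ge e^{\alpha n}>p^K$ by (iii). This is a contradiction.
\end{proof}

\subsection{The generating function of $p$-adic zeta values}

For a strictly differentiable function $F\colon\Z_p\to\Q_p$, the Volkenborn integral is
\[
\int_{\Z_p}F(u)\,\mathrm du=\lim_{k\to\infty}p^{-k}\sum_{0\le u<p^k}F(u).
\]
We use two of its properties, see \cite[Ch.~5, \S5]{Rob00}:
\begin{equation}\label{eq:volk}
\Big|\int_{\Z_p}F(u)\,\mathrm du\Big|_p\le p\|F\|_1,\qquad
\int_{\Z_p}\big(F(u+p)-F(u)\big)\,\mathrm du=\sum_{a=0}^{p-1}F'(a).
\end{equation}
Here $\|F\|_1$ is the supremum of $|F(0)|_p$ and the $p$-adic norms of all difference quotients of $F$. Let $\chi$ be the indicator function of $\Z_p^\times$. The standard limit formula for the Kubota--Leopoldt $L$-function \cite[\S11.3]{Coh07} reads
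\begin{equation}\label{eq:zeta}
j\,\zeta_p(j+1)=\int_{\Z_p}\chi(u)u^{-j}\,\mathrm du\qquad(j\ge1).
\end{equation}
We define
\[
f(t):=\sum_{j\ge1}(-1)^{j-1}\zeta_p(j+1)(pt)^j,\qquad \phi(t):=\sum_{a=1}^{p-1}\frac1{pt+a}.
\]
Up to an additive constant, $f(t)$ is the logarithmic derivative of Morita's $p$-adic gamma function at $pt$. We include the proof of its classical functional equations.

\begin{lemma}\label{lem:f}
The coefficient of $t^j$ in $f$ has $p$-adic norm at most $jp^{1-j}$. There is a constant $C\in\Q_p$ such that for all $t\in\Z_p$,
\begin{align}
f(t+1)&=f(t)+\phi(t),\label{eq:shift}\\
f(t+\tfrac12)&=2f(2t)-f(t)+\psi(t)+C,\qquad\text{where }\ \psi(t):=\sum_{\substack{0<a<p\\ a\text{ odd}}}\frac2{2pt+a}.\label{eq:dup}
\end{align}
\end{lemma}

\begin{proof}
We have $\|\chi(u)u^{-j}\|_1\le1$, so the first claim follows from \eqref{eq:volk} and \eqref{eq:zeta}. For the same reason, the series for $\chi(u)\log_p(1+pt/u)$ converges with respect to $\|\cdot\|_1$ and may be integrated termwise. This gives
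\[
f(t)=\int_{\Z_p}\chi(u)\big(\log_p(u+pt)-\log_pu\big)\,\mathrm du .
\]
Applying \eqref{eq:volk} to $F(u)=\chi(u)\log_p(u+pt)$ proves \eqref{eq:shift}.

Put $E(t)=f(t)+f(t+\frac12)-2f(2t)$. By \eqref{eq:shift},
\[
E(t+\tfrac12)-E(t)=\sum_{\substack{0<m<2p\\ m\text{ even}}}\frac2{2pt+m}-\sum_{0<m<p}\frac2{2pt+m}=\psi(t+\tfrac12)-\psi(t).
\]
So $E-\psi$ is continuous on $\Z_p$ and has period $\frac12$. It is therefore constant.
\end{proof}

\begin{definition}
Let $V$ be the $\Q$-span of $1$, $f(\frac12)$ and the numbers $\zeta_p(i)$ with $3\le i\le s$. Put $r:=\dim_\Q V$, and fix a basis $\xi_0=1,\xi_1,\dots,\xi_{r-1}$ of $V$ contained in $\Z_p$.
\end{definition}

Clearly
\begin{equation}\label{eq:delta}
\delta_p(s)\ge r-1 .
\end{equation}
By the definition of $f$ and by \eqref{eq:dup}, we have $D_if(\theta)\in V$ for $\theta\in\{0,\frac12\}$ and $0\le i<s$. Hence there are polynomials $g_{k,\theta}\in\Q[z]$ with
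\[
f(\theta+z)\equiv\sum_{k=0}^{r-1}\xi_k\,g_{k,\theta}(z)\pmod{z^s}.
\]
Let $A\ge1$ be a common denominator of their coefficients. For $x=\nu+\theta$ with $\nu\in\Z_{\ge0}$ and $\theta\in\{0,\frac12\}$, define
\begin{equation}\label{eq:F}
F_{0,x}(t):=g_{0,\theta}(t-x)+\sum_{\substack{0<m<p\nu\\ p\nmid m}}\frac1{pt-m},\qquad F_{k,x}(t):=g_{k,\theta}(t-x)\quad(1\le k<r).
\end{equation}
These rational functions have no poles in $\frac12\Z$. Iterating \eqref{eq:shift}, we find
\begin{equation}\label{eq:jets}
f(t)\equiv\sum_{k=0}^{r-1}\xi_kF_{k,x}(t)\pmod{(t-x)^s}.
\end{equation}
The definition also shows that
\begin{equation}\label{eq:Fshift}
F_{0,x+1}(t+1)=F_{0,x}(t)+\phi(t),\qquad F_{k,x+1}(t+1)=F_{k,x}(t)\quad(1\le k<r).
\end{equation}

\subsection{A sum over primes}

\begin{lemma}\label{lem:mertens}
For real numbers $M\ge b\ge1$,
\[
\sum_{q\le M/b,\ q\nmid2p}\Big(\frac Mq-b\Big)\log q\ \ge\ M\Big(\log\frac Mb-5\Big).
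\]
\end{lemma}

\begin{proof}
For $y\ge1$ we have $\sum_{q\le y}(\log q)/q\ge\log y-2$ and $\sum_{q\le y}\log q\le2y$, see \cite{RS62}. The primes $2$ and $p$ contribute less than $1$ to the first sum. Take $y=M/b$.
\end{proof}

\section{Rational functions}\label{sec:rat}

Let $m_1<m_2<\cdots$ be the positive integers not divisible by $p$, and put $M_0:=(p-1)n$.

\begin{definition}
For an integer $M\ge M_0$, we set
\[
Q_M(t):=\prod_{j=1}^M(2pt-2m_j),\qquad
\Lambda_M:=\prod_{q\le M/(s+3),\ q\nmid2p}q^{\lceil M/q\rceil-s-3}.
\]
We abbreviate $Q:=Q_{M_0}$ and $\Lambda:=\Lambda_{M_0}$.
\end{definition}

Thus $Q$ is the product of the factors $2pt-2m$ with $0<m<pn$ and $p\nmid m$. In particular, $Q_MF_{k,x}$ is a polynomial whenever $x\le n$. The integer $\Lambda_M$ is prime to $p$.

For Theorem \ref{thmB} we also need
\[
R_n(t):=\frac{(2n)!^s}{\prod_{j=0}^{2n}(2t-j)^s}=\sum_{x\in\mathcal X}\sum_{i=0}^{s-1}\frac{w_{i,x}}{(t-x)^{i+1}},\qquad \mathcal X:=\tfrac12\Z\cap[0,n].
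\]

\begin{lemma}\label{lem:w}
We have $(2d_{2n})^sw_{i,x}\in\Z$ and $|w_{i,x}|\le4^{sn}n^{O(1)}$.
\end{lemma}

\begin{proof}
The number $w_{i,x}$ is the coefficient of $z^{s-1-i}$ in
\begin{equation}\label{eq:Rloc}
z^sR_n(x+z)=\pm2^{-s}\binom{2n}{2x}^s\prod_{\substack{0\le j\le2n\\ j\ne2x}}\Big(1+\frac{2z}{2x-j}\Big)^{-s}.
\end{equation}
Both claims follow, because $1\le|2x-j|\le2n$.
\end{proof}

Our auxiliary primes are the elements of
\[
\mathcal P_n:=\{\ell\ :\ \sqrt p\,n<\ell\le2\sqrt p\,n\}.
\]
Note that $2n<\ell<pn$ for $\ell\in\mathcal P_n$. We take $n$ so large that no such $\ell$ divides $2pA$. For $\ell\in\mathcal P_n$ we put
\[
m(\ell):=pn-\ell,\qquad P_\ell(t):=\frac{Q(t)}{2pt-2m(\ell)},\qquad E_\ell:=\lcm\{2\ell-pj\ :\ 0\le j\le2\ell/p\}.
\]
Since $0<m(\ell)<pn$ and $p\nmid m(\ell)$, the function $P_\ell$ is a polynomial.

\section{Linear forms}\label{sec:forms}

For a function $G$ analytic at the points of $\mathcal X$, write
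\[
\mathcal R(G):=\sum_{x\in\mathcal X}\Res_{t=x}\big(G(t)R_n(t)\big)=\sum_{x\in\mathcal X}\sum_{i=0}^{s-1}w_{i,x}\,D_iG(x).
\]

\begin{definition}
For $\ell\in\mathcal P_n$ and $0\le k<r$, we set
\begin{equation}\label{eq:lambda}
\lambda_k:=\sum_{x\in\mathcal X}\sum_{i=0}^{s-1}w_{i,x}\,D_i(P_\ell F_{k,x})(x),\qquad l_k:=\frac{A\,(2d_{2n}E_\ell)^s}{\Lambda}\,\lambda_k ,
\end{equation}
and $L_{n,\ell}:=\sum_{k}l_kX_k$.
\end{definition}

By \eqref{eq:jets},
\begin{equation}\label{eq:Lxi}
L_{n,\ell}(\xi_0,\dots,\xi_{r-1})=\frac{A\,(2d_{2n}E_\ell)^s}{\Lambda}\,\mathcal R(P_\ell f).
\end{equation}
For Theorem \ref{thmA} we use the Taylor coefficients of $Q_Mf$ themselves. For $M\ge M_0$, $x\in\mathcal X$ and $0\le i<s$, formula \eqref{eq:jets} gives
\begin{equation}\label{eq:u}
\frac A{\Lambda_M}D_i(Q_Mf)(x)=\sum_{k=0}^{r-1}u_k(M,i,x)\,\xi_k,\qquad u_k(M,i,x):=\frac A{\Lambda_M}D_i(Q_MF_{k,x})(x).
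\end{equation}

\section{Arithmetic properties}\label{sec:arith}

We show that both families of linear forms have integer coefficients, and we compare the $\ell$-adic valuations of the coefficients of $L_{n,\ell}$.

\begin{lemma}\label{lem:Q}
Let $M\ge M_0$, and let $P$ be obtained from $Q_M$ by deleting at most two of the factors $2pt-2m_j$. For $x\in\mathcal X$ and $0\le i<s$, the number $D_iP(x)/\Lambda_M$ is an integer of absolute value at most $(2pM)^se^{\tau M}$.
\end{lemma}

\begin{proof}
The number $D_iP(x)$ is $(2p)^i$ times a sum of at most $M^s$ products. Each product consists of all but at most $s+1$ of the integers $2px-2m_j$ with $j\le M$.

Let $q\nmid2p$. The condition $q\mid2px-2m$ singles out one residue class of $m$ modulo $q$. Since $M=m_M-\lfloor m_M/p\rfloor$, the number of $j\le M$ with $m_j$ in this class is at least
\[
\Big(\frac{m_M}q-1\Big)-\Big(\frac{\lfloor m_M/p\rfloor}q+1\Big)=\frac Mq-2 .
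\]
So each product has at least $\lceil M/q\rceil-s-3$ factors divisible by $q$. Hence it is a multiple of $\Lambda_M$.

As $p\ge5$, both $px$ and $m_j$ lie in $[0,5M/4]$. So each product has absolute value at most $(eM)^M$. Lemma \ref{lem:mertens} gives $\log\Lambda_M\ge M\log M-M(\log(s+3)+5)$ for large $n$. The bound follows because $\log(s+3)+6\le\tau$.
\end{proof}

\begin{lemma}\label{lem:int}
The numbers $u_k(M,i,x)$ and $l_k$ are integers.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, the polynomial $Q_MF_{k,x}$ is the sum of $Q_M(t)g_{k,\theta}(t-x)$ and, if $k=0$, of polynomials $2Q_M(t)/(2pt-2m)$. So the first claim follows from Lemma \ref{lem:Q} and the Leibniz rule.

The same decomposition applies to $P_\ell F_{k,x}$, except for the term $P_\ell(t)/(pt-m(\ell))$. This term occurs only if $k=0$ and $px>m(\ell)$. Writing $x=n-j/2$, we then have
\begin{equation}\label{eq:dist}
0<2px-2m(\ell)=2\ell-pj ,
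\end{equation}
and this integer divides $E_\ell$. So the Taylor coefficients of order $<s$ of $E_\ell^s/(pt-m(\ell))$ at $x$ are integers. It follows that $AE_\ell^s\Lambda^{-1}D_i(P_\ell F_{k,x})(x)\in\Z$ for $i<s$. Together with Lemma \ref{lem:w}, this proves $l_k\in\Z$.
\end{proof}

\begin{lemma}\label{lem:ell}
Assume that $s\ge p$, and let $\ell\in\mathcal P_n$. Then $l_0\ne0$, and $v_\ell(l_k)\ge v_\ell(l_0)+s/2$ for $1\le k<r$.
\end{lemma}

\begin{proof}
It suffices to show that $v_\ell(\lambda_k)\ge0$ for $k\ge1$ and that $v_\ell(\lambda_0)\le-s/2$. Write $m=m(\ell)$.

The $w_{i,x}$ are $\ell$-integral since $\ell>2n$, and the $g_{k,\theta}$ are $\ell$-integral since $\ell\nmid A$. The integer \eqref{eq:dist} is prime to $\ell$ for $0<j\le2n$. So, in the decomposition used in the last proof, all contributions to the $\lambda_k$ are $\ell$-integral, with one possible exception. This is the contribution
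\[
Y:=\Res_{t=n}\frac{P_\ell(t)R_n(t)}{pt-m}
\]
to $\lambda_0$. Put $H(z):=z^sP_\ell(n+z)R_n(n+z)=\sum_{i\ge0}H_iz^i$. By \eqref{eq:Rloc}, all $H_i$ lie in $\Z_\ell$. Since $pt-m=\ell+pz$ for $t=n+z$, we get
\[
Y=\frac{(-p)^{s-1}}{\ell^s}\sum_{i=0}^{s-1}H_i\Big(-\frac\ell p\Big)^i\equiv\frac{(-p)^{s-1}}{\ell^s}\,H\Big(-\frac\ell p\Big)\pmod{\Z_\ell}.
\]
Again by \eqref{eq:Rloc}, the value $H(-\ell/p)$ is an $\ell$-adic unit times
\[
P_\ell\Big(\frac mp\Big)=\prod_{\substack{0<m'<pn\\ p\nmid m',\ m'\ne m}}2(m-m').
\]
At most $pn/\ell<\sqrt p$ of these factors are divisible by $\ell$. None is divisible by $\ell^2$, because $\ell^2>pn$. Hence $v_\ell(\lambda_0)=v_\ell(Y)<\sqrt p-s\le-s/2$.
\end{proof}

\section{$p$-adic norm}\label{sec:padic}

All our $p$-adic estimates come from the fact that $f$ converges on the disc $|t|_p<p$.

\begin{lemma}\label{lem:coef}
Let $P\in\Z_p[pt]$ and $a\ge0$, and write $\partial^a(Pf)=\sum_{j\ge0}c_jt^j$. Then
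\[
|c_j|_p\le(j+1)p^{1-j},
\]
and the right-hand side is a decreasing function of $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:f}, the coefficient of $t^j$ in $Pf$ has norm at most $jp^{1-j}$. Hence $|c_j|_p\le(j+a)p^{1-j-a}\le(j+1)p^{1-j}$. The last claim is clear.
\end{proof}

\begin{lemma}\label{lem:small}
Uniformly for $\ell\in\mathcal P_n$, we have $|L_{n,\ell}(\xi_0,\dots,\xi_{r-1})|_p\le p^{-2sn+o(n)}$.
\end{lemma}

\begin{proof}
Put $N=(2n+1)s$. The expansion of $R_n$ at infinity lies in $t^{-N}\Z[\frac12][[t^{-1}]]$, and $\mathcal R(t^j)$ is its coefficient of $t^{-j-1}$. So $\mathcal R(t^j)$ lies in $\Z_p$, and it vanishes for $j<N-1$. Lemma \ref{lem:coef} now gives $|\mathcal R(P_\ell f)|_p\le Np^{2-N}$. The factor in front of $\mathcal R(P_\ell f)$ in \eqref{eq:Lxi} is $p$-integral.
\end{proof}

\section{Archimedean properties}\label{sec:arch}

\begin{lemma}\label{lem:usize}
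We have $|u_k(M,i,x)|\le e^{\tau M}M^{O(1)}$.
\end{lemma}

\begin{proof}
Decompose $Q_MF_{k,x}$ into at most $M+1$ terms as in the proof of Lemma \ref{lem:int}, and apply Lemma \ref{lem:Q} to each of them.
\end{proof}

\begin{lemma}\label{lem:lsize}
Assume that $p>10^4$. Uniformly for $\ell\in\mathcal P_n$, we have
\[
\max_k|l_k|\le e^{(p\tau+5s)n+o(n)} .
\]
\end{lemma}

\begin{proof}
We first bound $E_\ell$. Put $J=\lfloor2\ell/p\rfloor$, and let $\Pi$ be the product of the positive integers $2\ell-pj$ with $0\le j\le J$. A prime $q\ne p$ divides at least $\lfloor(J+1)/q\rfloor$ of them, so $v_q(\Pi/E_\ell)\ge J/q-2$. By Lemma \ref{lem:mertens} and $2\ell<p(J+1)$,
\[
\log E_\ell\le(J+1)\log(2\ell)-J(\log J-6)\le J(\log p+6)+O(\log n).
\]
Now $J\le4n/\sqrt p$, and $4(\log p+6)<\sqrt p$ for $p>10^4$. Therefore $\log E_\ell\le n+o(n)$.

The Taylor coefficients of order $<s$ of $1/(pt-m(\ell))$ at points of $\mathcal X$ are $O(1)$. So Lemma \ref{lem:Q} gives $|D_i(P_\ell F_{k,x})(x)|/\Lambda\le e^{\tau M_0}n^{O(1)}$ for $i<s$. We combine this with Lemma \ref{lem:w} and $\log d_{2n}=2n+o(n)$, and obtain
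\[
\log|l_k|\le\tau(p-1)n+(2+1+\log4)sn+o(n).\qedhere
\]
\end{proof}

\section{Elimination procedure}\label{sec:elim}

The term $5s$ in Lemma \ref{lem:lsize} is mainly due to $R_n$, and it limits Theorem \ref{thmB} to dimensions of order $\log p$. In this section we work without $R_n$. We use differential operators to remove the contributions of $\xi_1,\dots,\xi_{r-1}$ from the linear forms \eqref{eq:u}.

Fix an integer $h$ with $1\le h<s$, and put
\[
\sigma:=s-h,\qquad v_0:=\Big\lfloor\frac{2r\sigma n}h\Big\rfloor+1,\qquad v:=v_0+h^2p,\qquad \mathcal X_j:=\tfrac12\Z\cap[0,n-j).
\]
The next lemma says that the rational part can be prescribed freely after the other parts have been removed.

\begin{lemma}\label{lem:elim}
Let $G\in\Q[t]$. There are polynomials $B_0,\dots,B_{h-1}\in\Q[t]$ of degree $<v$ and a polynomial $g\in\Q[t]$ of degree $<M_0+v$ with the following property. The operator $T=\sum_{a<h}B_a\,\partial^a\circ Q$ satisfies, for all $x\in\mathcal X_h$,
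\[
TF_{0,x}+g\equiv G\quad\text{and}\quad TF_{k,x}\equiv0\quad(1\le k<r)\pmod{(t-x)^\sigma}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of pairs $e=(T,g)$, where $g\in\Q(t)$ and $T$ is a differential operator of order $<h$ with coefficients in $\Q(t)$. It is a $\Q(t)$-vector space of dimension $h+1$. Writing $T=\sum_{a<h}B_a\partial^a\circ Q$ provides linear coordinates $(B_0,\dots,B_{h-1},g)$ on $\mathcal E$. Let $\mathcal E(w)$ be the set of elements whose coordinates are polynomials with $\deg B_a<w$ and $\deg g<M_0+w$. We define $\Q(t)$-linear maps $\mathcal E\to\Q(t)$ by
\[
e_{0,x}:=TF_{0,x}+g,\qquad e_{k,x}:=TF_{k,x}\quad(1\le k<r).
\]

\emph{Step 1: the shift.} Let $T^+$ be obtained from $T$ by substituting $t+1$ for $t$, and put
\[
S(T,g):=\big(T^+,\ g(t+1)+T^+\phi\big).
\]
The map $S$ is additive, and $S(\lambda e)=\lambda(t+1)Se$ for $\lambda\in\Q(t)$. By \eqref{eq:Fshift},
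\begin{equation}\label{eq:S}
(Se)_{k,x}(t)=e_{k,x+1}(t+1).
\end{equation}
Let $b(t)=\prod_{p(n-1)<m<pn}(2pt-2m)$. We claim that
\begin{equation}\label{eq:Sdeg}
b^hS\,\mathcal E(w)\subseteq\mathcal E(w+hp).
\end{equation}
Indeed, $Q(t+1)/Q(t)=b_1(t)/b(t)$ with polynomials $b_1,b$ of degree $p-1$, and
\[
T^+=\sum_{a<h}B_a(t+1)\,\partial^a\circ\frac{b_1}b\circ Q .
\]
For $i<h$, the function $b^h\partial^i(b_1/b)$ is a polynomial of degree at most $h(p-1)$. This settles the first $h$ coordinates. Moreover, $Q(t+1)\phi(t)$ is a polynomial of degree $<M_0$. So $T^+\phi$ is a polynomial of degree $<M_0+w$, which settles the last coordinate.

\emph{Step 2: a stable subspace.} For $0\le j\le h+1$, let
\[
\mathcal B_j:=\big\{e\in\mathcal E(v_0+jhp)\ :\ e_{k,x}\equiv0\bmod(t-x)^\sigma\ \text{ for all }0\le k<r,\ x\in\mathcal X_j\big\},
\]
and let $W_j$ be the $\Q(t)$-span of $\mathcal B_j$. The space $\mathcal B_0$ is cut out by $2r\sigma n$ linear equations in more than $2r\sigma n$ unknowns, so $W_0\ne0$. We have $\mathcal B_j\subseteq\mathcal B_{j+1}$, and $b^hS\mathcal B_j\subseteq\mathcal B_{j+1}$ by \eqref{eq:S} and \eqref{eq:Sdeg}. Thus $W_j+SW_j\subseteq W_{j+1}$. Since $\dim\mathcal E=h+1$, there is $j\le h$ with $W_j=W_{j+1}$. Fix this $j$. Then $W:=W_j$ is non-zero and stable under $S$.

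\emph{Step 3: $W$ contains $(0,1)$.} Among the non-zero elements $e=(T,g)$ of $W$, choose one for which $T=\sum_aq_a(t)\partial^a$ has the fewest non-zero coefficients $q_a$. If $T=0$, we are done.

Otherwise we scale $e$ so that one of the $q_a$ equals $1$. The operator part of $Se-e\in W$ then has fewer non-zero coefficients, so $Se=e$. This means that $T$ has constant coefficients and that
\[
g(t)-g(t+1)=T\phi .
\]
The right-hand side has exactly one pole in $-\frac1p+\Z$, because $T\ne0$. The left-hand side has no pole in this set if $g$ has none there. If $g$ does have poles there, let $y\le y'$ be the smallest and the largest one; then $y-1$ and $y'$ are two distinct poles of the left-hand side. Both cases are impossible.

\emph{Step 4: reduction.} Choose a basis $e^{(1)},\dots,e^{(d)}$ of $W$ in $\mathcal B_j\subseteq\mathcal E(v)$. By Step 3 we can write $(0,G)=\sum_i\mu_ie^{(i)}$ with $\mu_i\in\Q(t)$. Let $[\mu_i]$ be the polynomial part of $\mu_i$, and put
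\[
e:=(0,G)-\sum_i[\mu_i]\,e^{(i)}=\sum_i\big(\mu_i-[\mu_i]\big)e^{(i)} .
\]
By the first expression, $e$ has polynomial coordinates and satisfies the required congruences on $\mathcal X_j\supseteq\mathcal X_h$. By the second expression, the degrees of its coordinates are as required.
\end{proof}

\begin{proposition}\label{prop:elim}
With $\kappa:=p+2r\sigma/h$, we have
\[
r\ge\Big(\frac\sigma\kappa-1\Big)\frac{\log p}{\log s+7}.
\]
\end{proposition}

\begin{proof}
We may assume that $\sigma>\kappa$. For large $n$ we have $M_0+v\le\kappa n$. Consider the operators
\[
T_{a,M}:=\frac A{\Lambda_M}\,\partial^a\circ Q_M\qquad(0\le a<h,\quad M_0\le M<M_0+v).
\]
The polynomials $Q_M/Q$ form a basis of the polynomials of degree $<v$. By the Leibniz rule, the $\Q$-span of the $T_{a,M}$ therefore contains every operator $T$ occurring in Lemma \ref{lem:elim}.

For $0\le k<r$, let $J_k$ be the matrix with rows indexed by the pairs $(a,M)$, columns indexed by the pairs $(i,x)$ with $0\le i<\sigma$ and $x\in\mathcal X_h$, and entries
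\[
D_i(T_{a,M}F_{k,x})(x)=\frac{(a+i)!}{i!}\,u_k(M,a+i,x).
\]
It has $N:=2\sigma(n-h)$ columns. As $a+i<s$, Lemmas \ref{lem:int} and \ref{lem:usize} show that its entries are integers of absolute value at most $e^{\tau\kappa n}n^{O(1)}$. By \eqref{eq:u}, the matrix $J:=\sum_k\xi_kJ_k$ has the entries $D_i(T_{a,M}f)(x)$.

Let $U\subseteq\Q^N$ be the space of all vectors $\mathbf yJ_0$, where $\mathbf y$ runs over the rational row vectors with $\mathbf yJ_k=0$ for $1\le k<r$. Its dimension is
\[
\rho:=\rank(J_0|J_1|\cdots|J_{r-1})-\rank(J_1|\cdots|J_{r-1}).
\]
By Hermite interpolation, every vector of $\Q^N$ has the form $(D_iG(x))_{i,x}$ with $G\in\Q[t]$. So Lemma \ref{lem:elim} shows that $\Q^N$ is spanned by $U$ and the vectors $(D_ig(x))_{i,x}$ with $\deg g<M_0+v$. Consequently
\begin{equation}\label{eq:rho}
\rho\ge N-M_0-v\ge(2\sigma-\kappa)n-O(1).
\end{equation}

Choose a maximal linearly independent set of columns of $(J_1|\cdots|J_{r-1})$, and extend it by $\rho$ columns of $J_0$ to a linearly independent set. Let $\Delta$ be a non-zero maximal minor of the resulting matrix. It is the determinant of an integer matrix of size at most $rN$, so
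\begin{equation}\label{eq:upper}
\log|\Delta|\le2\sigma r\tau\kappa\,n^2+O(n\log n).
\end{equation}

We now estimate $|\Delta|_p$. Every column of $J_1,\dots,J_{r-1}$ is a linear combination of the columns chosen first. Since $\xi_0=1$, we may therefore replace the $\rho$ columns of $J_0$ by the corresponding columns of $J$ without changing $\Delta$. Laplace expansion along these columns shows that $|\Delta|_p$ is at most the largest norm of a $\rho\times\rho$ minor of $J$. Write $T_{a,M}f=\sum_jc_j(a,M)t^j$. The entries of $J$ are then
\[
\sum_{j\ge0}c_j(a,M)\cdot\big(D_it^j\big)\big|_{t=x},
\]
where the second factors lie in $\Z_p$. We apply the Cauchy--Binet formula to truncations of these series and pass to the limit. Each term involves $\rho$ distinct indices $j$, so Lemma \ref{lem:coef} yields
\[
|\Delta|_p\le\prod_{j=0}^{\rho-1}(j+1)p^{1-j}.
\]
As $\Delta$ is a non-zero integer, this gives
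\begin{equation}\label{eq:lower}
\log|\Delta|\ge-\log|\Delta|_p\ge\frac{\rho^2}2\log p-O(n\log n).
\end{equation}
We combine \eqref{eq:rho}, \eqref{eq:upper} and \eqref{eq:lower}, and let $n\to\infty$. The result is
\[
4\sigma r\tau\kappa\ge(2\sigma-\kappa)^2\log p\ge4\sigma(\sigma-\kappa)\log p .\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thmB}]
We apply Lemma \ref{lem:crit} to the forms $L_{n,\ell}$ with
\[
\alpha=2s\log p,\qquad\beta=p\tau+5s,\qquad\gamma=s/2 .
\]
Condition (i) holds by Lemmas \ref{lem:int}, \ref{lem:small} and \ref{lem:lsize}, and condition (ii) by Lemma \ref{lem:ell}. The prime number theorem gives $\sum_{\ell\in\mathcal P_n}\log\ell=(\sqrt p+o(1))n$. Since $\sqrt p>4\log p$ for $p>10^4$, condition (iii) holds for large $n$. Hence $r\ge\alpha/\beta$, and \eqref{eq:delta} gives the stated inequality.

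For $s=\lfloor(m+1+\varepsilon)p/2\rfloor$, its right-hand side tends to $m+\varepsilon$ as $p\to\infty$. So $\delta_p(s)\ge m+1$ for large $p$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may assume that $\varepsilon<1$. Put
\[
\varepsilon':=\frac\varepsilon5,\qquad\eta:=\frac{\varepsilon'^2}4,\qquad\mu:=\frac{s\log p}{p\log s},
\]
and let $p$ be large in terms of $\varepsilon$. We must show that $\delta_p(s)\ge(1-\varepsilon)\mu$ for $3\le s\le\eta p^2$.

If $s\le p$, then $\mu\le1\le\delta_p(s)$. If $p\le s\le4p/\varepsilon'$, then Theorem \ref{thmB} gives
\[
\delta_p(s)\ge(2-\varepsilon)\frac sp-1\ge(1-\varepsilon)\frac sp\ge(1-\varepsilon)\mu .
\]
Now let $4p/\varepsilon'<s\le\eta p^2$. Then $2/\varepsilon'\le s/(2p)\le\mu\le s/p$. If $r>\mu+1$, the claim follows from \eqref{eq:delta}. So we may assume that $r\le2s/p$. In Proposition \ref{prop:elim} take $h=\lceil\varepsilon's\rceil$. Then
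\[
\sigma\ge(1-2\varepsilon')s,\qquad\kappa\le p+\frac{4s}{\varepsilon'p}\le(1+\varepsilon')p .
\]
Also $\log s\ge(1-\varepsilon')(\log s+7)$, because $p$ is large. The proposition gives $r\ge(1-4\varepsilon')\mu-1$. Therefore
\[
\delta_p(s)\ge(1-4\varepsilon')\mu-2\ge(1-\varepsilon)\mu .
\]

Next take $s=p^2$ and $h=\lceil s/2\rceil$, and suppose that $r\le0.181p$. Then $\kappa\le1.362p$, and Proposition \ref{prop:elim} gives
\[
r\ge\frac{(1-o(1))\,p}{4\cdot1.362}>0.183p
\]
for large $p$, a contradiction. Hence $\delta_p(p^2)\ge0.181p-1\ge0.18p$ for large $p$.

Finally, let $\eta$ and $p_0$ correspond to $\varepsilon=\frac12$, and enlarge $p_0$ so that $\eta p_0^2\ge3$. For $p\ge p_0$ we have $\delta_p(s)\ge s/(4p)$ whenever $3\le s\le\eta p^2$. Since $\delta_p$ is non-decreasing, it follows that $\delta_p(s)\ge\eta s/(8p)$ for all $3\le s\le p^2$. For $p<p_0$ and $s\le p^2$ we have $\delta_p(s)\ge1\ge s/(p_0p)$. So $c=\min(\eta/8,1/p_0)$ has the required property.
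\end{proof}

\end{document}
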